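\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\fR}{\mathfrak R}
\newcommand{\capa}{\operatorname{cap}}

\title{The driving measures of a univalent Cauchy transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By a theorem of Bauer, a probability measure on the real line with mean zero and finite variance has univalent Cauchy transform if and only if the reciprocal of that transform is generated, through the chordal Loewner equation, by some measurable family of probability measures. We determine how many such families there are and which measures they must contain. The generating families form either a single point or a Hilbert cube. One of them always takes its values in an explicit class of measures that excludes the Gaussian and Cauchy laws. A given measure is unavoidable for some univalent transform if and only if it satisfies a series condition at both ends of the line; for the density proportional to $\exp(-|x|^\alpha)$ this means $\alpha>2$. Every family of compactly supported measures can be changed on a set of times of arbitrarily small measure so that it becomes the only family generating its transform.
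\end{abstract}

\section{Introduction}

This paper concerns the passage from a univalent Cauchy transform back to the measures that drive the chordal Loewner equation.

Let $\mu$ be a probability measure on the real line with mean zero and variance $T$, and let $F$ be the reciprocal of its Cauchy transform. Bauer \cite{bauer} proved that $F$ is univalent in the upper half-plane if and only if $F=f_T$, where
\begin{equation}\label{E:cle}
\frac{\partial}{\partial t}f_t(z)=-\int_{\RR}\frac{\nu_t(dx)}{z-x}\cdot\frac{\partial}{\partial z}f_t(z),\qquad f_0(z)=z,
\end{equation}
for some measurable family $(\nu_t)$ of probability measures. He also proved that such families correspond bijectively to chordal Loewner families; see the earlier work of Goryainov and Ba \cite{GB} as well. Franz, Hasebe and Schlei{\ss}inger \cite{FHS} later embedded every univalent reciprocal Cauchy transform in a Loewner chain, and Hasebe, Hotta and Murayama \cite{HHM} extended the correspondence between chains and driving data to measures without moments.

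These theorems produce one driving family for $F$ and put no restriction on its values. They leave two questions open: what is the set of all families that generate $F$, and which probability measures are really needed? If $F$ maps onto the complement of a slit, the family is unique and consists of point masses \cite{dMG}. Hotta and Schlei{\ss}inger \cite{HS} consider, in the radial setting, the class of functions that lie in exactly one Loewner chain. We know of no general answer to either question in the literature.

We show that the set of families generating $F$ is a point or a Hilbert cube. For chains of domains the same dichotomy holds with no moment hypothesis. Next we strengthen Bauer's theorem by showing that the $\nu_t$ can always be taken \emph{weakly thin}, a condition on their tails. We then identify exactly the measures that cannot be dispensed with. They are the \emph{thin} measures, defined by the slightly stronger condition \eqref{E:thin}, and each of them occurs, at all times outside a set of arbitrarily small measure, in a family that is the only one generating its $F$. One would like the thin measures alone to generate every $F$. We show that they do not, so Bauer's theorem has no smallest admissible class of driving measures.

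Several ideas come from elsewhere. The proof of the dichotomy is modelled on the theory of intervals and order arcs in hyperspaces of continua \cite{eberhart,ENN}. Our use of folded arcs in a category argument follows the pattern of Bing's work on hereditarily indecomposable continua \cite{bing}. Replacing a mixture of measures by rapid switching is the chattering device of control theory. Approximation by slits goes back to Loewner.

Section~\ref{S:prelim} contains notation and compactness lemmas, and the results are stated in Section~\ref{S:UCT}. In Section~\ref{S:CLF} we prove the dichotomy. In Section~\ref{S:rigid} we construct driving families that are determined by their final map. In Section~\ref{S:avoid} we show which measures can be avoided and complete the proofs.

\section{Preliminaries}\label{S:prelim}

Let $\HH$ be the upper half-plane, and write $|E|$ for Lebesgue measure. For a finite positive measure $\lambda$ on $\RR$ and $z\in\HH$ put
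\[
G_\lambda(z)=\int_\RR\frac{\lambda(dx)}{z-x},\qquad
Q_\lambda(z)=\int_\RR\frac{\lambda(dx)}{|z-x|^2}=-\frac{\Im G_\lambda(z)}{\Im z}.
\]
Then $|G_\lambda|^2\le\lambda(\RR)Q_\lambda$, and $Q_\lambda(x+iy)$ decreases as $y$ increases.

Let $\fR$ be the class of univalent $f:\HH\to\HH$ with $|f(z)-z|\le C/\Im z$ for some $C$. The least such $C$ is the \emph{capacity} $\capa f$. A univalent $f$ is in $\fR$ if and only if $f=1/G_\mu$ for a probability measure $\mu$ with mean zero and finite variance, and also if and only if $f(z)=z-G_\rho(z)$ with $\rho$ finite. The variance of $\mu$ and the mass of $\rho$ both equal $\capa f$ \cite{maassen}. Capacity is additive under composition, and a function in $\fR$ is determined by its range \cite[Section 4]{bauer}.

A \emph{driver} on $[0,T]$ is a measurable family $\nu=(\nu_t)_{0\le t\le T}$ of probability measures on $\RR$. Drivers that agree a.e.\ are identified. We write $\nu^n\to\nu$ if $\nu^n_t(dx)\,dt\to\nu_t(dx)\,dt$ weakly on $\RR\times[0,T]$.

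\begin{theorem}[\cite{GB}, {\cite[Section 5]{bauer}}]\label{T:bauer}
For every driver $\nu$ there are unique $f_{s,t}\in\fR$, $0\le s\le t\le T$, such that
\begin{equation}\label{E:integral}
f_{s,t}(z)=z-\int_s^tG_{\nu_r}(f_{r,t}(z))\,dr.
\end{equation}
They satisfy $\capa f_{s,t}=t-s$ and $f_{s,u}=f_{s,t}\circ f_{t,u}$, and $f_t=f_{0,t}$ solves \eqref{E:cle}. The map $\nu\mapsto(f_t)$ is a bijection onto the families in $\fR$ with $\capa f_t=t$ and decreasing ranges.
\end{theorem}

We put $\Omega_t=f_t(\HH)$ and say that $\nu$ \emph{generates} $f_T$. The set of drivers generating $F$ is denoted by $\mathcal D(F)$. A driver is \emph{rigid} if no other driver generates the same function.

A \emph{trajectory} is a solution in $\HH$ of $\dot z=G_{\nu_t}(z)$. Along a trajectory $z(s)=f_{s,t}(z(t))$, and the trajectory starting from $w$ at time $s$ lives up to time $t$ exactly when $w\in f_{s,t}(\HH)$. We write $z=x+iy$ and call $\ell=\log(1/y)$ the \emph{depth} of $z$. Along a trajectory,
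\begin{equation}\label{E:depth}
\dot\ell=Q_{\nu_t}(z),\qquad \dot x^2\le\dot\ell,\qquad y(s)^2\le y(t)^2+2(t-s)\quad(s\le t).
\end{equation}

For the facts on conformal maps used below see \cite{pommerenke}. Convergence $D_n\to D$ of simply connected domains is kernel convergence: every compact subset of $D$ lies in $D_n$ for large $n$, and every point of $\partial D$ is a limit of points $w_n\notin D_n$. Consequently $D$ contains every domain that meets $D$ and whose compact subsets lie in $D_n$ for large $n$. Locally uniform convergence in $\fR$ implies convergence of the ranges.

The next lemma is of a known type; compare \cite{CDG}.

\begin{lemma}\label{L:between}
Let $F\in\fR$, and let $D$ be a simply connected domain with $F(\HH)\subset D\subset\HH$. Then $F=f\circ h$ with $f,h\in\fR$ and $f(\HH)=D$.
\end{lemma}

\begin{proof}
Let $f$ map $\HH$ conformally onto $D$ and put $h=f^{-1}\circ F$. In the hyperbolic distance,
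\[
d(i,h(iy))\ge d(f(i),F(iy))\ge d(i,iy)-O(1),\qquad y\to\infty.
\]
By the Julia--Wolff--Carath\'eodory theorem we can choose $f$ so that $h(z)/z\to1$ nontangentially at $\infty$. Then $f(h(iy))/h(iy)\to1$, so the Nevanlinna representations of $h$ and $f$ both have linear term $z$. Thus $\Im h(iy)-y$ and $\Im f(h(iy))-\Im h(iy)$ are nonnegative, and their sum is at most $(\capa F)/y$. Multiplying by $y$ and using Fatou's lemma in the two representations, we get $h(z)=z+b-G_\rho(z)$ and $f(z)=z+b'-G_{\rho'}(z)$ with $b,b'$ real and $\rho,\rho'$ finite. Here $b+b'=0$, and translating the argument of $f$ makes both constants zero.
\end{proof}

In particular, two functions in $\fR$ with nested ranges and equal capacities coincide. The continuity statement in the next lemma is known, see \cite{HHM}.

\begin{lemma}\label{L:compact}
Let $F_n,F\in\fR$ have capacity $T$, with $F_n\to F$ locally uniformly.

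(i) If $F_n=\varphi_n\circ h_n$ with $\varphi_n,h_n\in\fR$, then along a subsequence $\varphi_n\to\varphi$ and $h_n\to h$ in $\fR$, $F=\varphi\circ h$, and $\capa\varphi_n\to\capa\varphi$.

(ii) If $\nu^n\in\mathcal D(F_n)$, then a subsequence converges to a member of $\mathcal D(F)$.

Moreover, whenever drivers $\nu^n$ converge to a driver $\nu$, the maps $f^n_{s,t}$ converge to $f_{s,t}$ locally uniformly.
\end{lemma}

\begin{proof}
The functions in $\fR$ of capacity at most $T$ form a compact family on which capacity is lower semicontinuous. Since $\capa\varphi+\capa h=T$, no capacity is lost in the limit. This gives (i).

Suppose $\nu^n$ converges vaguely to a family $\nu$ of subprobability measures. The paths $s\mapsto f^n_{s,t}(z)$ are uniformly Lipschitz and have imaginary part at least $\Im z$. Every uniform limit of them solves \eqref{E:integral} for $\nu$, and that solution is unique by Gronwall's inequality. This proves the last statement. In (ii), pass to a vaguely convergent subsequence. Then \eqref{E:integral} gives $T=\lim_{y\to\infty}iy(iy-F(iy))=\int_0^T\nu_r(\RR)\,dr$. So $\nu$ is a driver and the convergence is weak.
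\end{proof}

\begin{lemma}\label{L:maximal}
For a probability measure $\lambda$, the set
\[
V_\lambda=\{x\in\RR:|G_\lambda(x+iy)|>1\text{ for some }y>0\}
\]
has finite Lebesgue measure.
\end{lemma}

\begin{proof}
Let $u(z)$ be the harmonic measure of $\RR\setminus[-1,1]$ in $-\HH$ at the point $G_\lambda(z)$. Then $u$ is bounded and harmonic, $u\ge1/2$ where $|G_\lambda|\ge1$, and $u(iy)=O(1/y)$. So $u$ is the Poisson integral of an integrable function, and the Hardy--Littlewood maximal inequality applies.
\end{proof}

\section{Univalent Cauchy transforms}\label{S:UCT}

We call a probability measure $\lambda$ \emph{thin at $+\infty$} if there is a real sequence $x_k\to+\infty$ with
\begin{equation}\label{E:thin}
\sum_{k=1}^\infty\frac{x_k^2}{2^k}<\infty
\qquad\text{and}\qquad
\sum_{k=1}^\infty\frac{2^k}{Q_\lambda\big(x_k+ie^{-2^k}\big)}=\infty.
\end{equation}
We call it \emph{weakly thin at $+\infty$} if there are $x_j\to+\infty$ and $\ell_j>0$ with
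\[
\frac{x_j^2}{\ell_j}\to0\qquad\text{and}\qquad\frac{Q_\lambda(x_j+ie^{-\ell_j})}{\ell_j^2}\to0.
\]
The notions at $-\infty$ are obtained by reflection. \emph{Thin} and \emph{weakly thin} mean that the condition holds at both ends. Thin measures are weakly thin, because \eqref{E:thin} forces $Q_\lambda(x_k+ie^{-2^k})\le k^22^k$ infinitely often.

\begin{remark}\label{R:examples}
Suppose that for every $j$ there are arbitrarily large $k$ and points $x_k\ge j$ with $x_k^2\le2^{k-j}$ and $Q_\lambda(x_k+ie^{-2^k})\le2^k$. Then $\lambda$ is thin at $+\infty$: use one such $k$ for each $j$, and put $x_k=k$ for the other indices. This applies if the complement of the support is unbounded above. It also applies if $\int e^{Cx^2}\lambda(dx)<\infty$ for all $C$. In that case take $x_k=2^{(k-j)/2}$ and use $Q_\lambda(x+iy)\le1+y^{-2}\lambda([x-1,\infty))$.

On the other hand, if $\lambda(dx)\ge ce^{-Cx^2}dx$ on a right half-line, with $c>0$, then $Q_\lambda(x+ie^{-\ell})\ge ce^{\ell-C(x+1)^2}$ for large $x$ and $\ell>0$. So $\lambda$ is not even weakly thin. This covers the Gaussian and Cauchy laws. The density proportional to $\exp(-|x|^\alpha)$ is thin if and only if $\alpha>2$.
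\end{remark}

Our first result strengthens \cite[Theorem 3.2]{bauer}.

\begin{theorem}\label{T:main}
Let $\mu$ be a probability measure on $\RR$ with mean zero and variance $T\in(0,\infty)$. Then $F=1/G_\mu$ is univalent in $\HH$ if and only if it is generated by a driver on $[0,T]$ all of whose values are weakly thin. In that case $\mathcal D(F)$ is a single point or is homeomorphic to the Hilbert cube $[0,1]^{\mathbb N}$, and the drivers with weakly thin values form a dense $G_\delta$ subset of it.
\end{theorem}

The dichotomy needs no moments. For a simply connected domain $\Omega\subsetneq\HH$, let $I(\Omega)$ be the set of simply connected domains $D$ with $\Omega\subset D\subset\HH$. With kernel convergence it is a compact metrizable space on which inclusion is a closed relation. Let $\mathcal C(\Omega)$ be the set of its maximal chains, with the Hausdorff metric.

\begin{theorem}\label{T:cube}
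If $I(\Omega)$ is totally ordered, then $\mathcal C(\Omega)$ is a point. Otherwise it is homeomorphic to the Hilbert cube.
\end{theorem}

This applies to the range of $1/G_\mu$ for every nondegenerate $\mu$ with univalent Cauchy transform. We turn to the measures that cannot be avoided.

\begin{theorem}\label{T:needed}
For a probability measure $\lambda$ on $\RR$ the following are equivalent:

(i) $\lambda$ is thin.

(ii) For all $T,\epsilon>0$ there is a rigid driver on $[0,T]$ that equals $\lambda$ outside a set of times of measure less than $\epsilon$.

(iii) There is $F\in\fR$ such that every driver generating $F$ equals $\lambda$ on a set of times of positive measure.
\end{theorem}

\begin{theorem}\label{T:lusin}
Let $\nu$ be a driver such that $\nu_t$ has compact support for a.e.\ $t$, and let $\epsilon>0$. Then $\nu$ can be made rigid by replacing its values by point masses on a set of times of measure less than $\epsilon$.
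\end{theorem}

By Theorem~\ref{T:needed} this fails without the hypothesis on supports, already for a constant Gaussian driver.

Call a class of probability measures \emph{sufficient} if every $F\in\fR$ of positive capacity is generated by a driver with values in that class.

\begin{corollary}\label{C:classes}
The weakly thin measures form a sufficient class. The intersection of all sufficient classes is the class of thin measures. That class is not sufficient, so there is no smallest sufficient class.
\end{corollary}

\section{Chordal Loewner families through a given function}\label{S:CLF}

Fix $\Omega\subsetneq\HH$ and $w_0\in\Omega$, and let $r(D)$ be the conformal radius of $D$ at $w_0$. A \emph{gauge} is a continuous function $c$ on $I(\Omega)$ such that $c(\HH)=0$ and $c(D')>c(D)$ whenever $D'\subsetneq D$. One gauge is $\log(r(\HH)/r(D))$. If $\Omega=F(\HH)$ with $F\in\fR$, then capacity is another, by Lemmas~\ref{L:between} and \ref{L:compact}.

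\begin{lemma}\label{L:chains}
Let $c$ be a gauge and $T=c(\Omega)$.

(i) Every $C\in\mathcal C(\Omega)$ has the form $\{C_t:0\le t\le T\}$ with $c(C_t)=t$. These parametrizations are equicontinuous, $\mathcal C(\Omega)$ is compact, and its topology is that of their uniform convergence.

(ii) The range of a continuous nonincreasing path from $\HH$ to $\Omega$ in $I(\Omega)$ belongs to $\mathcal C(\Omega)$.

(iii) If $\Omega=F(\HH)$ with $F\in\fR$, then $\nu\mapsto\{\Omega_t\}$ is a homeomorphism of $\mathcal D(F)$ onto $\mathcal C(\Omega)$.
\end{lemma}

\begin{proof}
We first find a domain strictly between given $D'\subsetneq D$ in $I(\Omega)$. Let $\psi$ map the unit disk onto $D'$ with $\psi(0)=w_0$, and let $\rho<1$. Join $\partial D$ to the curve $\psi(\{|z|=\rho\})$ by a shortest segment, and continue around the curve. Removing initial pieces of this slit from $D$ gives a continuous family of simply connected domains containing $\psi(\{|z|<\rho\})$. Their conformal radii take every value between $r(D')$ and $r(D)$. Fix such a value and let $\rho\to1$ along a subsequence. The limit domain is as required.

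A maximal chain is closed and contains $\HH$ and $\Omega$. By the preceding paragraph $c$ takes every value in $[0,T]$ on it. By compactness of $I(\Omega)$, nested domains with close values of $c$ are uniformly close. This gives equicontinuity, and the rest of (i) follows from the Arzel\`a--Ascoli theorem. Part (ii) holds because $c$ is injective on chains. In (iii), take capacity as the gauge. The map is bijective by (i), (ii) and Theorem~\ref{T:bauer}. By Lemma~\ref{L:compact} it is continuous and $\mathcal D(F)$ is compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:cube}]
The first statement is clear, so assume $I(\Omega)$ is not totally ordered. We use Toru\'nczyk's theorem \cite{torunczyk,vanmill} in the following form: a compact absolute retract is a Hilbert cube if it has pairs of continuous self-maps, arbitrarily close to the identity, with disjoint images.

For $D,D'\in I(\Omega)$ let $D\wedge D'\in I(\Omega)$ be the component of $D\cap D'$ containing $\Omega$. This operation is continuous. Indeed, if $D_n\to D$ and $D'_n\to D'$, then every limit point of $D_n\wedge D'_n$ lies in both $D$ and $D'$. Also, every compact connected subset of $D\wedge D'$ containing $w_0$ lies in $D_n\wedge D'_n$ for large $n$.

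To see that $\mathcal C(\Omega)$ is an absolute retract, let $A$ be a closed subset of a metric space $X$ and let $\Phi:A\to\mathcal C(\Omega)$ be continuous. Take a Dugundji system \cite{vanmill}, that is, a locally finite partition of unity $(p_j)$ on $X\setminus A$ and points $a_j\in A$ such that $d(x,a_j)\le2d(x,A)$ whenever $p_j(x)>0$. Put $q_j=p_j/\max_ip_i$. For $x\notin A$ let $\Phi(x)$ be the range of the path
\[
t\mapsto E(x,t)=\bigwedge_j\Phi(a_j)_{q_j(x)t},\qquad0\le t\le T.
\]
Terms with $q_j(x)=0$ equal $\HH$, and some $q_j(x)$ equals $1$. So $E$ is jointly continuous, and $\Phi(x)\in\mathcal C(\Omega)$ by Lemma~\ref{L:chains}(ii).

Let $x_n\notin A$, $x_n\to a\in A$ and $t_n\to t$, and put $C=\Phi(a)$. The chains $\Phi(a_j)$ with $p_j(x_n)>0$ converge to $C$, uniformly in $j$. The term with $q_j(x_n)=1$ shows that every limit point of $E(x_n,t_n)$ is contained in $C_t$. Conversely, a compact connected subset of $C_t$ containing $w_0$ lies in $\Phi(a_j)_{t_n}\subset\Phi(a_j)_{q_j(x_n)t_n}$ for all these $j$ once $n$ is large. Hence it lies in $E(x_n,t_n)$. So $E(x_n,t_n)\to C_t$, and the extension $\Phi$ is continuous.

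Now let $t_0$ be the infimum of the values that $c$ takes more than once. All maximal chains agree on $[0,t_0]$, by continuity. Every domain lies in a maximal chain, so there is only one domain $B$ with $c(B)=t_0$. Choose $t_n\searrow t_0$ and distinct $A_n,A'_n$ with $c(A_n)=c(A'_n)=t_n$. They lie in $B$ and converge to $B$. Fix a maximal chain $C^n$ through $A_n$ and put
\[
\Psi_n(C)=\{C^n_t:0\le t\le t_n\}\cup\{A_n\wedge C_t:t_0\le t\le T\}.
\]
This is a continuous self-map of $\mathcal C(\Omega)$. It tends uniformly to the identity, since $\wedge$ is uniformly continuous and $B\wedge C_t=C_t$ for $t\ge t_0$. Define $\Psi'_n$ in the same way from $A'_n$. The images of $\Psi_n$ and $\Psi'_n$ are disjoint, because no chain contains both $A_n$ and $A'_n$.
\end{proof}

\section{Rigid solutions of the chordal Loewner equation}\label{S:rigid}

The plan is to insert, at a given time $a$, a flat folded slit on which the later growth rests. The slit has two long channels, and we keep a point at the bottom of each from being swallowed. This forces every intermediate domain to be nearly comparable with $\Omega_a$.

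Consider paths $z(s)=x(s)+ie^{-\ell(s)}$ with $x$ and $\ell$ Lipschitz. For a driver $\lambda=(\lambda_s)$ and $0<\theta<1$ we use two conditions at a time $s$:
\begin{gather}
32(|\dot x|+1)^2\le\dot\ell\le e^{2\ell}/8,\label{E:free}\\
\dot x=0,\qquad129\,\theta^{-1}\big(1+Q_{\lambda_s}(z)\big)\le\dot\ell\le\theta e^{2\ell}/8.\label{E:held}
\end{gather}
The second implies the first, and becomes stronger as $\theta$ decreases. We call $\lambda$ \emph{steerable} if it has the following two properties.

(S1) There are a constant $C$ and a set $A\subset\RR$, of infinite measure on both half-lines, such that $|\Re G_{\lambda_s}(x+iy)|\le C$ for all $x\in A$, $y>0$ and $s$.

(S2) For each sign, each $b\in(0,T)$ and each $\theta\in(0,1)$, there is a path on $[b,T]$ with $\pm x>1/\theta$ throughout and $x(b)^2\le\theta\ell(b)$, which satisfies \eqref{E:free} a.e.\ and \eqref{E:held} outside a set of measure at most $\theta$.

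\begin{theorem}\label{T:steer}
Let $\lambda$ be steerable, and let $\nu$ be a driver such that, for a.e.\ $s$, either $\nu_s=\lambda_s$ or $\nu_s$ has compact support. For every $\epsilon>0$, $\nu$ can be made rigid by replacing its values by point masses on a set of measure less than $\epsilon$.
\end{theorem}

The proof needs some preparation. We first give the main example.

\begin{lemma}\label{L:thin}
A constant driver whose value $\lambda$ is thin is steerable.
\end{lemma}

\begin{proof}
Lemma~\ref{L:maximal} gives (S1). For (S2) it suffices to treat the plus sign. Take $x_k$ as in \eqref{E:thin} and put $N_k=1+Q_\lambda(x_k+ie^{-2^k})$. Then $\sum2^k/N_k=\infty$. Start at abscissa $x_{k_0}$ and depth $2^{k_0}$, with $k_0$ large. For $k>k_0$, stage $k$ has two parts.

First move $(x,\ell)$ linearly from $(x_{k-1},2^{k-1})$ to $(x_k,3\cdot2^{k-2})$ in time
\[
t_k=2^{7-k}(|x_k-x_{k-1}|+1)^2.
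\]
The $t_k$ are summable, so we may assume $t_k\le1$. Then $32(|\dot x|+1)^2\le2^{k-2}/t_k=\dot\ell\le4^k$, and \eqref{E:free} holds.

Next keep $x=x_k$ and let $\dot\ell=129\,\theta^{-1}\min(N_k,4^k)$ until $\ell=2^k$. For large $k_0$, \eqref{E:free} holds here too. If $N_k\le4^k$, then \eqref{E:held} holds, by the monotonicity of $Q_\lambda$. If $N_k>4^k$, this part lasts less than $2^{-k}$.

The durations of the second parts have infinite sum, so finitely many stages cover $[b,T]$. Condition \eqref{E:held} fails for a total time at most $\sum_{k>k_0}(t_k+2^{-k})$. All requirements are met when $k_0$ is large.
\end{proof}

The next lemma lets us prescribe the velocities of two points at once.

\begin{lemma}\label{L:control}
Let $0<\theta\le1$. For $j=1,2$ let $z_j=x_j+iy_j\in\HH$, where $x_1\le-3$ and $x_2\ge3$, and let $u_j,q_j$ be real numbers with
\[
32\,\theta^{-1}(|u_j|+1)^2\le q_j\le\theta/(8y_j^2).
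\]
Then there is a positive measure $\kappa$ of mass $\theta$ with $\Re G_\kappa(z_j)=u_j$ and $Q_\kappa(z_j)=q_j$. It is a combination of five point masses, one at $0$ and the others within distance $1$ of $x_1$ or $x_2$, whose positions and weights depend continuously on the data.
\end{lemma}

\begin{proof}
Put $r_j=(\theta/(8q_j))^{1/2}$, so that $y_j\le r_j\le1$. For $e=(e'_1,e''_1,e'_2,e''_2)\in[-1,1]^4$, place the masses
\[
\tfrac12(r_j^2+y_j^2)\big(q_j-e''_j\pm(u_j-e'_j)/r_j\big)\quad\text{at}\quad x_j\mp r_j.
\]
They are nonnegative, because $r_j(q_j-1)\ge(\theta q_j/32)^{1/2}\ge|u_j|+1$. Their sum is at most $2r_j^2(q_j+1)\le\theta/2$. They contribute $(u_j-e'_j,q_j-e''_j)$ to $(\Re G,Q)$ at $z_j$. Put the remaining mass at $0$.

The contributions to $(\Re G,Q)$ at $z_j$ of the other three masses, for $j=1,2$, define an affine function of $e$. It maps $[-1,1]^4$ into $[-\frac12,\frac12]^4$, so it is a contraction in the maximum norm. Its fixed point depends continuously on the data and gives $\kappa$.
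\end{proof}

For an integer $n\ge6$ and small $h>0$, let $S$ be the polygonal slit with successive vertices
\[
-n,\quad -n+ih,\quad n+ih,\quad n+2ih,\quad -n+2ih,\quad -n+3ih,\quad n+3ih.
\]
The points $w^-=n-1+\frac32ih$ and $w^+=-n+1+\frac52ih$ lie near the closed ends of its two channels. Let $\alpha$ be the polygonal path in $\HH\setminus S$ with vertices
\begin{gather*}
w^-,\quad -n-1+\tfrac32ih,\quad -n-1+i(n+2),\\
n+1+i(n+2),\quad n+1+\tfrac52ih,\quad w^+.
\end{gather*}
Let $g$ be the inverse of the function in $\fR$ with range $\HH\setminus S$, and let $K$ be the box $|\Re z|\le n-2$, $0<\Im z\le n$.

\begin{lemma}\label{L:slit}
For fixed $n$ and all small $h$, we have $\capa g^{-1}\le1/n$, the path $g(\alpha)$ misses $K$, and $\pm\Re g(w^\pm)>n-2$.
\end{lemma}

\begin{proof}
As $h\to0$ the domains $\HH\setminus S$ tend to $\HH$, and they all contain the range of one function in $\fR$. Since capacity is a gauge, $\capa g^{-1}\to0$, and $g$ tends to the identity.

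The function $g(z+3ih)$ on $\HH$ extends by reflection across $(-n,n)$ to a univalent function on $\HH\cup(-n,n)\cup(-\HH)$. By Koebe's distortion theorem and Vitali's theorem, these extensions tend to the identity locally uniformly. So for small $h$ the image under $g$ of the rectangle $|\Re z|<n-1$, $3h<\Im z<n+1+3h$ contains $K$. The path $\alpha$ misses this rectangle, so $g(\alpha)$ misses $K$.

On the part of $\alpha$ from $w^-$ to $-n-1+i$ we have $\Im g\le1$, hence $|\Re g|>n-2$. The sign of $\Re g$ is therefore constant there, and it is negative at $-n-1+i$. The same argument applies to $w^+$.
\end{proof}

\begin{proposition}\label{P:bottleneck}
Let $\lambda$ be steerable and $0<a<T$. Suppose that, for a.e.\ $s$, either $\nu_s=\lambda_s$ or $\nu_s$ is supported in $[-M,M]$. Then there are drivers
\[
\nu^n_s=(1-\theta_n(s))\nu_s+\theta_n(s)\kappa^n_s
\]
with the following properties. The function $\theta_n:[0,T]\to[0,1]$ vanishes on $[0,a]$, and $\int\theta_n\to0$. Each $\kappa^n_s$ is a convex combination of five point masses. If $\varphi_n\in\fR$ has capacity $a$ and its range contains $f^n_T(\HH)$, then $\varphi_n\to f_a$.
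\end{proposition}

\begin{proof}
\emph{Step 1: the drivers.} Let $n$ be large and $\theta=1/n$. Choose $h\le n^{-2}$ as in Lemma~\ref{L:slit}, and put $b=a+\capa g^{-1}$. Let $\nu^n=\nu$ on $[0,a]$. On $[a,b]$ use the driver of the slit $S$, which consists of point masses \cite{dMG}. Thus $f^n_{a,b}=g^{-1}$.

We construct paths $z^\pm$ on $[b,T]$ with $z^\pm(b)=g(w^\pm)$ and $\pm x^\pm>n-2$. Fix the sign, and let $x_0$ and $\ell_0$ be the abscissa and depth of $g(w^\pm)$. Note that $e^{-\ell_0}\le3h$. On $[b+\theta,T]$ take the path given by (S2) for a parameter $\theta'$ much smaller than $\theta$. Its initial point $(x_1,\ell_1)$ satisfies $x_1^2\le\theta'\ell_1$ and $\ell_1>\theta'^{-3}$.

On $[b+\theta/2,b+\theta]$ move linearly from $(x_0,\ell_1/2)$ to $(x_1,\ell_1)$. This satisfies \eqref{E:free} if $\theta'$ is small. On $[b,b+\theta/2]$ keep $x=x_0$ and go from depth $\ell_0$ to depth $\ell_1/2$ with $\dot\ell=\min(e^{2\ell}/8,v)$, where $v\ge32$ is constant. The time this takes is continuous in $v$. It exceeds $\theta/2$ for $v=32$, and it is less than $4e^{-2\ell_0}<\theta/2$ for large $v$. So some $v$ gives exactly $\theta/2$.

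Both paths now satisfy \eqref{E:free} a.e., and both satisfy \eqref{E:held} outside a set $B$ with $|B|\le4\theta$. For $s\in B$, let $\nu^n_s$ be the measure of mass $1$ given by Lemma~\ref{L:control} at the points $z^\pm(s)$, with $(u,q)=(\dot x^\pm,\dot\ell^\pm)$.

For $s\in[b,T]\setminus B$ put $\beta=(1-\theta)\nu_s$, and at each of the two points $z=z^\pm(s)$ put
\[
u=-\Re G_\beta(z),\qquad q=\dot\ell-Q_\beta(z),\qquad N=1+Q_{\lambda_s}(z).
\]
Since $n-2\ge M+1$, we have $Q_\beta(z)\le N$. Hence $(|u|+1)^2\le4N$ and $q\ge128N/\theta$. So Lemma~\ref{L:control} gives a measure $\kappa$ of mass $\theta$, and we set $\nu^n_s=\beta+\kappa$.

By construction $z^\pm$ are trajectories of $\nu^n$. Also $\int\theta_n\le(5+T)/n$.

\emph{Step 2: a homotopy.} Fix a compact set $P\subset\HH$. As $n\to\infty$, $g$ tends to the identity on $P$. For $s\ge b$, the measure $\nu^n_s$ is a convex combination of $\lambda_s$ and a probability measure carried by $[-M,M]\cup\{|x|\ge n-3\}$. So a trajectory satisfies $|\dot x|\le C+1$ whenever $x\in A$ and $M+1\le|x|\le n-4$. By (S1), if $n$ is large, a trajectory starting in $g(P)$ at time $b$ has no time to cross this set. It therefore stays in $K$ as long as it lives.

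Let $\Pi_s$ be the path that goes vertically from $z^-(s)$ to height $n+1$, then horizontally, and then vertically down to $z^+(s)$. It misses $K$. The paths $f^n_{b,s}(\Pi_s)$, $b\le s\le T$, all join $g(w^-)$ to $g(w^+)$, and they depend continuously on $s$. They miss $g(P)$, since otherwise a trajectory from $g(P)$ would lie on $\Pi_s$ at time $s$. Moreover $\Pi_b$ and $g(\alpha)$ are homotopic in the simply connected domain $\HH\setminus K$. Applying $g^{-1}$, we see that
\[
\gamma=f^n_{a,T}(\Pi_T)
\]
is homotopic to $\alpha$ in $\HH\setminus(S\cup P)$, with fixed endpoints. So $\gamma$, closed up by the segment from $w^+$ to $w^-$, has winding number $-1$ about every $p\in P$.

\emph{Step 3: an alternative.} For $|x|<n-1$ let $\sigma_n(x)$ be the segment from $x+ih$ to $x+3ih$. Put $D_n=\varphi_n(\HH)$. We claim that, for large $n$,
\begin{equation}\label{E:alternative}
f_a(\sigma_n(x))\subset D_n\quad\text{implies}\quad f_a(P)\subset D_n.
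\end{equation}
Each of $w^\pm$ lies in a rectangle below height $3h$ whose boundary is contained in $S\cup\sigma_n(x)$, and the two rectangles are disjoint. So $\gamma$ meets $\sigma_n(x)$, and before its first visit and after its last visit it stays below height $3h$. Let $\Gamma$ be the part of $\gamma$ between these visits, closed up along $\sigma_n(x)$. Then $\Gamma$ also has winding number $-1$ about every $p\in P$. Since $f_a$ is univalent on $\HH$, the curve $f_a(\Gamma)$ has winding number $-1$ about $f_a(p)$. Now $f_a(\gamma)\subset f^n_T(\HH)\subset D_n$. Under the hypothesis of \eqref{E:alternative}, therefore, $f_a(\Gamma)$ lies in the simply connected domain $D_n$, and so does $f_a(p)$.

\emph{Step 4: the limit.} Since $\nu^n\to\nu$, Lemmas~\ref{L:between} and \ref{L:compact} show that every subsequence of $(\varphi_n)$ has a further subsequence converging to some $\varphi\in\fR$ of capacity $a$, with $D=\varphi(\HH)\supset\Omega_T$. We work along such a subsequence. It suffices to show that $D$ and $\Omega_a$ are nested, for then $\varphi=f_a$.

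If, for some $x$, we have $f_a(\sigma_n(x))\subset D_n$ infinitely often, then \eqref{E:alternative} gives $\Omega_a\subset D$. Otherwise, for every $x\in\RR$ there are $y_n\to0$ with $f_a(x+iy_n)\notin D_n$ for large $n$. Suppose $D\not\subset\Omega_a$. Then $D$ contains an accessible boundary point $w$ of $\Omega_a$. By the theorems of Koebe and Lindel\"of, $w$ is the angular limit of $f_a$ at a boundary point $x$. This point is real because $f_a(iy)\to\infty$. Thus $f_a(x+iy_n)\to w$. But a neighbourhood of $w$ lies in $D_n$ for large $n$, a contradiction. Hence $D\subset\Omega_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:steer}]
Fix a metric for locally uniform convergence. For $0<a<T$ and $\eta>0$, let $W_{a,\eta}$ be the set of drivers with the following property: every $\varphi\in\fR$ of capacity $a$ whose range contains $\Omega_T$ is at distance less than $\eta$ from $f_a$. By Lemmas~\ref{L:between} and \ref{L:compact}, $W_{a,\eta}$ is open. If a driver lies in $W_{a,\eta}$ for all rational $a$ and $\eta$, then every driver with the same $f_T$ has the same $f_a$ for all $a$. So it is rigid, by Theorem~\ref{T:bauer}.

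Let $Y$ be the set of drivers $\nu'$ such that, for a.e.\ $s$, $\nu'_s$ is $\nu_s$ or a point mass. The metric $d(\nu',\nu'')=|\{s:\nu'_s\ne\nu''_s\}|$ on $Y$ is complete, by the Borel--Cantelli lemma, and convergence in it implies weak convergence. By Baire's theorem it suffices to show that each $Y\cap W_{a,\eta}$ is dense in $(Y,d)$.

Let $\nu'\in Y$. Replace $\nu'_s$ by $\delta_0$ at the times when it differs from $\lambda_s$ and is not supported in $[-M,M]$. For large $M$ this is a small change in $d$, so we may assume that Proposition~\ref{P:bottleneck} applies to $\nu'$. It gives a driver in $W_{a,\eta}$ of the form $\sum_{i=0}^5c_i(s)\kappa_{i,s}$. Here the $c_i$ are measurable convex weights, $\kappa_{0,s}=\nu'_s$, the other $\kappa_{i,s}$ are point masses, and $\int(1-c_0)$ is as small as we wish.

Cut $[0,T]$ into $m$ equal intervals $J$. Cut each $J$ into six intervals of lengths $\int_Jc_i$, and use $\kappa_{i,s}$ on the $i$th one. The resulting driver is in $Y$, within distance $\int(1-c_0)$ of $\nu'$. As $m\to\infty$, the indicator function of the union of the $i$th intervals tends to $c_i$ weak-$*$ in $L^\infty$. So these drivers converge weakly to the mixture, and they eventually lie in the open set $W_{a,\eta}$.
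\end{proof}

Theorem~\ref{T:lusin} is the case $\lambda_s=\delta_0$ of Theorem~\ref{T:steer}, by Lemma~\ref{L:thin}. The following example shows that a steerable driver need not have any thin value.

\begin{proposition}\label{P:example}
There is a steerable driver none of whose values is thin.
\end{proposition}

\begin{proof}
For $n\ge2$ put $a_n=a_n(s)=\exp(n^8s)$ and $w_n=w_n(s)=n^{-4}/a_n(s)\le1/16$. Call the open intervals with centres $\pm n$ and radius $w_n$ \emph{holes}. Let $\lambda_s$ have density $c_s/(1+x^2)$ outside the holes, and $c_se^{-a_n}/(1+x^2)$ in the holes at $\pm n$. The normalizing constant $c_s$ lies in $[1/\pi,1]$.

Let $A$ be the set of points at distance at least $1/4$ from the integers. Within distance $1/8$ of $A$ the densities are uniformly Lipschitz, and (S1) follows. For (S2) take $x=\pm n$ and $\ell=a_n(s)$. Along this path $\dot\ell=n^8a_n$ and
\[
Q_{\lambda_s}(z)\le2/w_n+\pi=2n^4a_n+\pi.
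\]
So for large $n$ we have \eqref{E:held} on all of $[b,T]$, as well as $n>1/\theta$ and $n^2\le\theta a_n(b)$.

Now fix $s$, and let $x_k\to+\infty$ with $x_k^2\le2^k$ for large $k$. Put $y_k=e^{-2^k}$ and $Q_k=Q_{\lambda_s}(x_k+iy_k)$. Suppose first that $x_k$ is in no hole, or is in a hole with $a_n\le2^{k-1}$. Then the density is at least $c\,2^{-k}e^{-2^{k-1}}$ on an interval of length $y_k$ adjacent to $x_k$. So $Q_k\ge c'2^{-k}e^{2^{k-1}}$, and these $k$ contribute a finite amount to $\sum2^k/Q_k$.

Otherwise $x_k$ is in the hole at some $n$ with $2^k<2a_n$. An interval of length $w_n+y_k$ next to this hole gives $Q_k\ge c\,n^{-2}/(w_n+y_k)$. Since $n^2=O(2^k)$, these $k$ contribute at most a constant times
\[
\sum_k4^ky_k+\sum_nn^2w_na_n<\infty.
\]
Thus $\lambda_s$ is not thin.
\end{proof}

\section{Avoidable driving measures}\label{S:avoid}

To avoid measures with heavy right tails, we trace the boundary of $F(\HH)$ from right to left. Throughout this section $F\in\fR$, $\capa F=T>0$ and $\Omega=F(\HH)$.

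\begin{lemma}\label{L:trace}
There are $\nu\in\mathcal D(F)$ and a countable dense set $\mathcal A\subset(0,T)$ with the following property. For each $a\in\mathcal A$ there are arcs $\Lambda_n=F([X_n,\infty)+i\delta_n)$, with $\delta_n\searrow0$, such that $\HH\setminus\Lambda_n\to\Omega_a$.
\end{lemma}

\begin{proof}
Let $w_0=F(i)$ and $0<\delta<1$. The arc $F([X,\infty)+i\delta)$ tends to $\infty$, so its complement in $\HH$ is simply connected. As $X$ decreases from $+\infty$ to $-\infty$, these complements vary continuously from $\HH$ to $F(\HH+i\delta)$. So their conformal radii at $w_0$ take every value in $(r(\Omega),r(\HH))$. For each rational value select the corresponding domain. Let $\delta\to0$ along a sequence for which all the selected domains converge. The limits lie in $I(\Omega)$, are nested, and have the prescribed radii. Extend them to a maximal chain, which comes from a driver by Lemma~\ref{L:chains}. The corresponding times are dense, because $r(\Omega_t)$ is continuous and strictly decreasing.
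\end{proof}

We call such a driver \emph{right-traced}. Let $U$ be the set of times $t$ at which the support of $\nu_t$ is unbounded above.

\begin{lemma}\label{L:far}
Let $\nu$ be right-traced, $a\in\mathcal A$ and $0\le a_0<a$. There are trajectories $z_n=x_n+ie^{-\ell_n}$ on $[a_0,T]$ such that $z_n(a_0)$ converges in $\HH$, $\ell_n(a)\to\infty$, and $x_n(s)\to+\infty$ for every $s>a$ with $|U\cap(a,s)|>0$.
\end{lemma}

\begin{proof}
Choose $w\in\Omega_{a_0}\cap\partial\Omega_a$ and $w_n\in\Lambda_n$ with $w_n\to w$. Since $w_n\in\Omega$, the trajectory $z_n(s)=f_s^{-1}(w_n)$ lives up to time $T$. Clearly $z_n(a_0)$ converges in $\HH$. If $\Im z_n(a)$ were bounded below along a subsequence, the inequality $|f_a(z)-z|\le a/\Im z$ would give $z_n(a)$ a limit point in $\HH$, and $w$ would lie in $\Omega_a$. So $\ell_n(a)\to\infty$.

Suppose that $s>a$ and $x_n(s)\le M$ along a subsequence. We show that $|U\cap(a,s)|=0$. The arc $f_s^{-1}(\Lambda_n)=f_{s,T}([X_n,\infty)+i\delta_n)$ passes through $z_n(s)$, and its real part tends to $+\infty$. So for every $x>M$ it contains a point $x+iy_n$, and $y_n$ is bounded by \eqref{E:depth}. The arcs $\Lambda_n$ eventually miss each compact subset of $\Omega_a$. Hence the points $f_{a,s}(x+iy_n)\in f_a^{-1}(\Lambda_n)$ eventually leave each compact subset of $\HH$. It follows that $y_n\to0$, and that the vertical limit of $f_{a,s}$ at $x$ is real whenever it exists and is finite.

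Write $f_{r,t}(z)=z-G_{\rho_{r,t}}(z)$. By \eqref{E:depth}, $\Im G_{\rho_{a,s}}$ is bounded, so $\rho_{a,s}$ is absolutely continuous. By Fatou's theorem and the preceding paragraph, it vanishes on $(M,\infty)$. For $a\le r\le s$ we have $\Im f_{r,s}\le\Im f_{a,s}$, so $\rho_{r,s}$ vanishes there too. Thus $f_{r,s}$ extends analytically across $(M,\infty)$. It is real there, with positive derivative and with $f_{r,s}(x)\le x$, and it maps $(M,\infty)$ onto a half-line containing $(M,\infty)$.

For $a\le r'<r$ it follows that $f_{r',r}=f_{r',s}\circ f_{r,s}^{-1}$ is real on $(M,\infty)$, so $\rho_{r',r}$ vanishes there. By \eqref{E:integral} and Lebesgue's differentiation theorem, for a.e.\ $r$ the Cauchy transforms of $\rho_{r',r}/(r-r')$ converge to $G_{\nu_r}$ as $r'\nearrow r$. Therefore $\nu_r$ is supported in $(-\infty,M]$ for a.e.\ $r\in(a,s)$.
\end{proof}

\begin{proposition}\label{P:avoid}
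Let $\nu$ be right-traced.

(i) For a.e.\ $t$, the measure $\nu_t$ is weakly thin at $+\infty$.

(ii) If $\nu_t=\lambda$ on a set $E$ of positive measure, then $\lambda$ is thin at $+\infty$.
\end{proposition}

\begin{proof}
Measures whose support is bounded above are thin at $+\infty$. So in (i) we need only consider $t\in U$, and in (ii) we may assume $E\subset U$.

(i) Take $a\in\mathcal A$, a rational $a_0\in[0,a)$, and the trajectories of Lemma~\ref{L:far}. By \eqref{E:depth},
\[
\int_a^T\frac{Q_{\nu_t}(z_n(t))}{\ell_n(t)^2}\,dt\le\frac1{\ell_n(a)}\to0.
\]
By Fatou's lemma the integrand has lower limit $0$ for a.e.\ $t>a$. Also
\[
|x_n(t)-x_n(a_0)|^2\le(t-a_0)(\ell_n(t)-\ell_n(a_0)),
\]
so $\limsup x_n(t)^2/\ell_n(t)\le t-a_0$. If $t>a$ is a density point of $U$, then $x_n(t)\to+\infty$. There are only countably many pairs $(a_0,a)$, and $a_0$ can be taken arbitrarily close to $t$. This proves (i).

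(ii) Let $0<\eta\le1/10$. Choose an interval $J=[a_0,a_0+L]\subset[0,T]$ with $|J\setminus E|\le\eta L$. Choose $a\in\mathcal A\cap(a_0,a_0+L/4)$, and take the trajectories of Lemma~\ref{L:far}. On the part of $E$ in the right half of $J$, which has measure at least $2L/5$, we have $x_n\to+\infty$ and $\ell_n\to\infty$. So, given $m\ge1$, for some large $n$ the set
\[
E'=\{s\in E\cap J:x_n(s)\ge m,\ \ell_n(s)\ge2^m\}
\]
has measure at least $L/4$. We drop the index $n$.

For $j\ge1$ put $I_j=\{s\in J:2^j\le\ell(s)<2^{j+1}\}$ and $e_j=|I_j\setminus E|$. Then $\sum e_j\le\eta L$, and
\[
\int_{I_j}\dot x^2\le\int_{I_j}\dot\ell\le2^j.
\]
At times in $E$ we have $|\dot x|\le1$ unless $x\in V_\lambda$. The part of the range of $x$ outside $V_\lambda$ has measure at most the integral of $|\dot x|$ over the times with $x\notin V_\lambda$. Hence, for $s\in I_k$, the Cauchy--Schwarz inequality gives
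\begin{equation}\label{E:position}
|x(s)|\le|x(a_0)|+|V_\lambda|+T+\int_{[a_0,s]\setminus E}|\dot x|
\le C_1+\sum_{j=1}^k(2^je_j)^{1/2}.
\end{equation}
The constant $C_1$ includes the contribution of the times with $\ell<2$. It is finite by Lemma~\ref{L:maximal}, and it is independent of $m$ and $n$ because $z_n(a_0)$ converges in $\HH$.

Let $\mathcal K$ be the finite set of $k$ with $|E'\cap I_k|>0$. Its elements are at least $m$. For $k\in\mathcal K$, the integral of $Q_\lambda(z(s))=\dot\ell(s)$ over $E'\cap I_k$ is at most $2^k$. So there is $s_k\in E'\cap I_k$ with $Q_\lambda(z(s_k))\le2^k/|E'\cap I_k|$. Put $\xi_k=x(s_k)\ge m$. Since $\Im z(s_k)\le e^{-2^k}$,
\[
\sum_{k\in\mathcal K}\frac{2^k}{Q_\lambda(\xi_k+ie^{-2^k})}\ge|E'|\ge\frac L4.
\]
By \eqref{E:position} and Young's convolution inequality,
\[
\sum_{k\in\mathcal K}\frac{\xi_k^2}{2^k}\le4C_1^22^{-m}+\frac{2\,\eta L}{(1-2^{-1/2})^2}\le25\,\eta L
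\]
if $m$ is large.

Repeat this $\lceil1/L\rceil$ times, each time with $m$ larger than all the indices already used. We get a finite set of indices for which the first sum is at least $1/4$ and the second is at most $25\eta(1+T)$. Do so successively for $\eta=2^{-4},2^{-5},\dots$, and put $\xi_k=k$ for the unused indices. Then $\xi_k\to+\infty$, and the sequence $(\xi_k)$ satisfies \eqref{E:thin}.
\end{proof}

By reflection, $F$ also has a left-traced driver, for which Proposition~\ref{P:avoid} holds at $-\infty$.

\begin{proof}[Proof of Theorem~\ref{T:main}]
A function generated by a driver is univalent, by Theorem~\ref{T:bauer}. Conversely, let $F$ be univalent. By Lemma~\ref{L:chains} and Theorem~\ref{T:cube}, $\mathcal D(F)$ is a point or a Hilbert cube. By Baire's theorem and symmetry, it remains to show that the drivers whose values are a.e.\ weakly thin at $+\infty$ form a dense $G_\delta$ in $\mathcal D(F)$. Values on a null set can then be replaced by $\delta_0$.

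For density, take $\nu\in\mathcal D(F)$ and a fine partition $(t_j)$ of $[0,T]$. On each $[t_{j-1},t_j]$ replace $\nu$ by a right-traced driver for $f_{t_{j-1},t_j}$. The new driver has the same domains $\Omega_{t_j}$, so it is close to $\nu$ by Lemma~\ref{L:chains}. Its values are a.e.\ weakly thin at $+\infty$, by Proposition~\ref{P:avoid}(i).

For the $G_\delta$ property, let $Z_m=\{x+ie^{-\ell}:x>m,\ mx^2<\ell\}$ and
\[
\chi_m(\lambda)=\inf_{z\in Z_m}Q_\lambda(z)/\ell^2.
\]
A measure $\lambda$ is weakly thin at $+\infty$ exactly when $\chi_m(\lambda)=0$ for all integers $m\ge1$. Using a countable dense subset of $Z_m$ and dominated convergence, we see that $\int_0^T\chi_m(\nu_t)\,dt$ is the infimum of
\[
\int_0^TQ_{\nu_t}(z(t))\,\ell(t)^{-2}\,dt
\]
over measurable $z:[0,T]\to Z_m$ with finitely many values. Each of these integrals is continuous in $\nu$, since all drivers have the same time marginal. So the infimum is upper semicontinuous, and its zero set is a $G_\delta$.
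\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:needed}]
Lemma~\ref{L:thin} and Theorem~\ref{T:steer} show that (i) implies (ii). Taking $\epsilon<T$ shows that (ii) implies (iii). If (iii) holds, apply Proposition~\ref{P:avoid}(ii) to a right-traced driver of $F$, and its reflection to a left-traced one. This gives (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:classes}]
The first statement is contained in Theorem~\ref{T:main}. By Theorem~\ref{T:needed}, a thin measure belongs to every sufficient class. By the same theorem, if $\lambda$ is not thin, then the class of all measures other than $\lambda$ is sufficient. Finally, Theorem~\ref{T:steer} and Proposition~\ref{P:example} give a rigid driver whose values fail to be thin on a set of positive measure. The function it generates has no driver with thin values.
\end{proof}

\end{document}
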